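\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\clone}[1]{\langle #1\rangle}
\newcommand{\CSP}{\ensuremath{\mathrm{\#CSP}}}
\newcommand{\BIS}{\ensuremath{\mathrm{\#BIS}}}
\newcommand{\SAT}{\ensuremath{\mathrm{\#SAT}}}
\newcommand{\FP}{\ensuremath{\mathrm{FP}}}
\newcommand{\LSM}{\ensuremath{\mathsf{LSM}}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Qp}{\mathbb{Q}_{\geq 0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The complexity of approximating counting CSPs with lists}
\author{Claude}
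\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Dyer, Goldberg, Jerrum, Lu, McQuillan and Richerby classified the
complexity of approximating the counting constraint satisfaction problem
$\CSP(\F)$, over any finite domain, when $\F$ contains every unary weight
function. We extend their classification to languages that are only required
to contain the $\{0,1\}$-valued unary functions, or \emph{lists}. The upper
bounds need no further assumption. The lower bounds hold if $\F$ is unweighted,
and also if $\F$ has one increasing and one decreasing positive unary weight.
We obtain a complete trichotomy for counting solutions to list CSPs, for
relations of any arity over any finite domain: each such problem is in \FP,
is \BIS-equivalent, or is \SAT-equivalent. The first two cases include languages
that become \SAT-equivalent when unary weights are added. The classification is
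decidable.
\end{abstract}

\section{Introduction}

A counting constraint satisfaction problem is specified by a finite domain~$D$
and a set $\F$ of functions that assign non-negative weights to tuples
over~$D$. An instance of $\CSP(\F)$ applies these functions to tuples of
variables. The task is to sum, over all assignments to the variables, the
product of the resulting weights. A \emph{list} is a constraint that confines one
variable to a subset of~$D$. For decision problems, a language is called
conservative if it provides all lists. The classification of conservative
counting problems by Chen et al.~\cite{CDG} assumes much more, namely that
all unary \emph{weights} are available.

The difference affects the complexity. For example, take $D=\{0,1,*\}$ and the
relations
\[
 E=\{(x,y,z)\in\{0,1\}^3 : x+y+z \text{ is even}\}\cup\{(*,*,*)\},\qquad
 I=\{(x,y): x=* \text{ or } y\neq *\}.
\]
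The instance with constraints $E(v_1,v_2,v_3)$ and $I(v_3,v_4)$ has three
solutions with $v_1=*$ and eight others. In any instance, the $E$-constraints
join the variables into components. A component is either entirely~$*$ or
entirely Boolean, and its Boolean assignments can be counted by linear algebra,
even when lists are present. The $I$-constraints are implications between
components. So, with lists, approximate counting is equivalent to \BIS, the
problem of counting independent sets in a bipartite graph. If, however, $z$~may be
given weight~$1$ at~$0$ and weight~$2$ at~$1$, then $E$ simulates the
antiferromagnetic Ising model. The problem becomes as hard to approximate as
\SAT, the problem of counting the satisfying assignments of a CNF formula.

The complexity of exact counting is known for every finite language with
non-negative weights \cite{BulCount,DR,CCL}. For approximate counting, the
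reference points are \BIS{} and \SAT~\cite{DGGJ}. Dyer, Goldberg and
Jerrum~\cite{DGJ} showed that every unweighted Boolean problem is in \FP{} or is
equivalent to one of these two. Bulatov, Dyer, Goldberg, Jerrum and
McQuillan~\cite{BDGJM} treated weighted Boolean languages with all unary
weights, and Chen et al.~\cite{CDG} extended this to every finite domain.

Two later results weaken the assumption about unary weights in special cases.
Galanis, Goldberg and Jerrum~\cite{GGJ} proved a trichotomy for list
$H$-colourings, that is, for lists together with one symmetric binary relation.
Backens, Bulatov, Goldberg, McQuillan and \v{Z}ivn\'y~\cite{BBGMZ} showed that,
on the Boolean domain, one increasing and one decreasing unary weight suffice.
We know of no classification for list problems with general relations, or even
with one directed graph.

Our main result, Theorem~\ref{thm:main}, treats all domains and all arities.
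Its criteria are those of~\cite{CDG}, applied to the functions that can be
built from $\F$ without adding any weights. Informally, it says the following
about a language $\F$ that contains all lists.
\begin{itemize}
\item If $\F$ is ``weakly log-modular'', exact counting is in \FP.
\item If $\F$ is ``weakly log-supermodular'', the problem reduces to a Boolean
 log-supermodular \CSP. It reduces to \BIS{} if every function of arity greater
 than two is a relation.
\item Suppose that $\F$ is unweighted, or that its unary weights can favour any
 given element over any other. Then failure of the first condition gives
 \BIS-hardness, and failure of the second gives \SAT-equivalence.
\end{itemize}
This contains the main theorem of~\cite{CDG}, which we use in the proof, and it
leaves no gap for unweighted languages. It does not settle whether all Boolean
log-supermodular problems reduce to \BIS. That question was left by
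\cite{BDGJM,CDG}, and it is recorded as open by Liu and Yin~\cite{LY}, who recently
gave an $\exp(\widetilde O(n^{1/3}))$-time approximation algorithm for positive
log-supermodular weights on $n$ Boolean variables.

\subsection{Previous work}

Our first contribution is a proof of hardness that needs no unary weights
(Section~\ref{sec:hard}). It draws on the following sources.
\begin{itemize}
\item Relating pairs of domain elements through binary functions is the method
 of Takhanov~\cite{Tak} and of Kolmogorov and \v{Z}ivn\'y~\cite{KZ}. Products
 of $2\times2$ matrices are used in a similar way in~\cite{GGJ}.
\item Lemma~\ref{lem:boolhard}, on Boolean languages with two unary weights, is
 essentially a special case of~\cite{BBGMZ}. We include a short proof.
\item Simulating a spin by a complete bipartite graph is a standard device; see
 \cite{DGGJ}.
\end{itemize}
The new step is Lemma~\ref{lem:anchor}, which shows that an unweighted language
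always supplies the gadgets that these methods require.

Our second contribution is the treatment of parity constraints
(Sections~\ref{sec:label}--\ref{sec:easy}). In~\cite{CDG} these always cause
hardness. With lists alone they need not, as the example shows. We prove that,
in the easy cases, they can be removed in polynomial time, and that what remains
stays easy when all unary weights are added. The splitting lemma behind this is
in the spirit of the rectangularity results in Bulatov's work on conservative
decision problems~\cite{BulCons}, whose algorithm we also use.

\subsection{Preliminaries and statement of results}

Fix a finite domain $D$ with $|D|\geq2$. A \emph{language} $\F$ is a set of
functions $D^k\to\Qp$, of various arities~$k$. For finite~$\G$, an instance of
$\CSP(\G)$ is a product $W$ of functions from $\G$ applied to tuples of
variables, with repetition allowed. The output is $Z=\sum_s W(s)$.

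Let $\EQ$ be the indicator of equality. The \emph{functional clone}
$\clone\F$ consists of the functions obtained from products over
$\F\cup\{\EQ\}$ by summing out some of the variables. We call the result of
summing out variables a \emph{marginal}.

We use approximation-preserving (AP) reductions as defined in~\cite{DGGJ}. A
problem is $X$-easy if it AP-reduces to~$X$, it is $X$-hard if $X$ AP-reduces to
it, and it is $X$-equivalent if both hold. Adding finitely many functions of
$\clone\G$ to $\G$ gives an equivalent problem \cite[Lemma~10.1]{BDGJM}.

A function $W$ on $\{0,1\}^k$ is \emph{log-supermodular} if
$W(s\vee t)W(s\wedge t)\geq W(s)W(t)$ for all $s,t$. A problem is
\emph{\LSM-easy} if it AP-reduces to $\CSP(\G)$ for some finite set $\G$ of such
functions.

\begin{definition}[\cite{CDG}]
$\F$ is \emph{weakly log-modular} if every binary $G\in\clone\F$ and all
$a,b\in D$ satisfy at least one of
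\[
 G(a,a)G(b,b)=G(a,b)G(b,a),\qquad G(a,a)=G(b,b)=0,\qquad G(a,b)=G(b,a)=0.
\]
It is \emph{weakly log-supermodular} if they always satisfy
$G(a,a)G(b,b)\geq G(a,b)G(b,a)$ or $G(a,a)=G(b,b)=0$. It is
\emph{conservative} if it contains every function $D\to\Qp$.
\end{definition}

\begin{theorem}[{\cite[Theorem~6]{CDG}}]\label{thm:cdg}
Let $\F$ be conservative, and let $\G$ range over its finite subsets.
\begin{enumerate}
\item If $\F$ is weakly log-modular, every $\CSP(\G)$ is in \FP.
\item If $\F$ is weakly log-supermodular but not weakly log-modular, every
 $\CSP(\G)$ is \LSM-easy and some $\CSP(\G)$ is \BIS-hard.
\item If, in the previous case, all arities are at most two, every $\CSP(\G)$
 is \BIS-easy.
\item If $\F$ is not weakly log-supermodular, every $\CSP(\G)$ is \SAT-easy and
 some $\CSP(\G)$ is \SAT-equivalent.
\end{enumerate}
\end{theorem}

Applying part~4 to the language of all functions shows that $\CSP(\G)$ is
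\SAT-easy for every finite~$\G$.

\begin{definition}
$\F$ is a \emph{list language} if it contains the indicator $1_L$ of every
$L\subseteq D$. It is \emph{unweighted} if all its functions are
$\{0,1\}$-valued. It is \emph{two-sided} if, for all distinct $a,b\in D$, some
unary $U\in\clone\F$ has $U(a)>U(b)>0$.
\end{definition}

Every conservative language is a two-sided list language. To be two-sided, it
is enough to have two positive unary functions, one strictly increasing and one
strictly decreasing in some order on~$D$. We can now state our main theorem.

\begin{theorem}\label{thm:main}
Let $\F$ be a list language, and let $\G$ range over its finite subsets.
\begin{enumerate}
\item If $\F$ is weakly log-modular, every $\CSP(\G)$ is in \FP.
\item If $\F$ is weakly log-supermodular, every $\CSP(\G)$ is \LSM-easy. It is
 \BIS-easy if each function in $\G$ is $\{0,1\}$-valued or has arity at most
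 two.
\item If $\F$ is unweighted or two-sided, and is not weakly log-modular, some
 $\CSP(\G)$ is \BIS-hard.
\item If $\F$ is unweighted or two-sided, and is not weakly log-supermodular,
 some $\CSP(\G)$ is \SAT-equivalent.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tri}
Let $\Gamma$ be a finite set of relations on $D$ that includes all unary
relations. Then $\CSP(\Gamma)$ is in \FP{} if $\Gamma$ is weakly log-modular.
Otherwise, it is \BIS-equivalent if $\Gamma$ is weakly log-supermodular, and
\SAT-equivalent if it is not.
\end{corollary}

\begin{remark}
The extra hypothesis in part~3 cannot simply be dropped, unless \BIS{} has a
fully polynomial randomised approximation scheme (FPRAS). Consider the Boolean
lists together with $G(x,y)=2^{xy}$. This language is not weakly log-modular.
Substitute for the variables whose lists are singletons, and write
$2^{xy}=2^{(x+y)/2}\,2^{-|x-y|/2}$. Each instance becomes a ferromagnetic Ising
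model whose fields all favour~$1$, and this has an FPRAS \cite{JS,GJ}.
\end{remark}

Section~\ref{sec:pairs} collects tools. Parts 3 and~4 of Theorem~\ref{thm:main}
are proved as Theorem~\ref{thm:hard}, and parts 1 and~2 as
Theorem~\ref{thm:easy}. Section~\ref{sec:alg} shows that the criteria are
decidable.

\section{Pairs and boxes}\label{sec:pairs}

From now on, $\F$ is a list language. To \emph{pin} a variable is to give it a
one-element list. A relation is \emph{definable} if it is the support of a
function in $\clone\F$. Definable relations are closed under conjunction,
projection and the imposition of lists. We write $\pr_J R$ for the projection
of $R$ onto the variables in~$J$.

A \emph{pair} is $p=(p_0,p_1)\in D^2$ with $p_0\neq p_1$. Its reverse is
$\bar p=(p_1,p_0)$, and we also regard $p$ as a two-element set. For a binary
function~$G$, let $G[p,q]$ be the matrix $(G(p_i,q_j))_{i,j\in\{0,1\}}$. If
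$G\in\clone\F$, we call this a \emph{matrix on $(p,q)$}. The transpose of a matrix
on $(p,q)$ is a matrix on $(q,p)$. Its product with a matrix on $(q,r)$ is a
matrix on $(p,r)$, because the middle variable can be given the list~$q$.
Entrywise products of matrices on $(p,q)$ are also matrices on $(p,q)$.

Write $p\sim q$ if some matrix on $(p,q)$ has positive determinant. This is an
equivalence relation, and $p\sim q$ implies $\bar p\sim\bar q$. Say that $p$ and
$q$ are \emph{linked} if some matrix on $(p,q)$ is non-singular, that is, if
$p\sim q$ or $p\sim\bar q$. This too is an equivalence relation.

\begin{definition}
A pair $p$ is \emph{reversible} if $p\sim\bar p$. It is \emph{soft} if, for
some~$q$, there is a non-singular matrix on $(p,q)$ with at least three
non-zero entries.
\end{definition}

Note that a $2\times2$ matrix with exactly three non-zero entries is
non-singular.

\begin{lemma}\label{lem:pairs}
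\begin{enumerate}
\item Linked pairs are both soft or both not soft. They are both reversible or both
 not reversible.
\item If $p$ is soft, there is a matrix on $(p,p)$ with positive entries and
 positive determinant. If $p$ is also reversible, there is one with positive
 entries and negative determinant.
\item $\F$ is weakly log-modular if and only if no pair is soft. It is weakly
 log-supermodular if and only if no soft pair is reversible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A non-singular non-negative $2\times 2$ matrix is positive on its diagonal or
on its antidiagonal. Multiplying by it therefore cannot decrease the number of
non-zero entries. This gives the first claim. For the second, $q\sim p\sim\bar p$
implies $q\sim\bar q$, and the case $q\sim\bar p$ is the same.

(2) If $A$ witnesses softness, take $P=AA^{\mathrm t}$. If $H$ is a matrix on
$(p,p)$ with $\det H<0$, then $PH$ has positive entries and negative determinant.

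(3) A violation of weak log-modularity is exactly a non-singular matrix on some
$(p,p)$ with at least three non-zero entries. A violation of weak
log-supermodularity is exactly such a matrix with negative determinant. Now
apply~(2).
\end{proof}

We next record some facts about functions $W\colon\{0,1\}^V\to\Qp$. A
\emph{minor} of $W$ at $(x,y)$ is a $2\times2$ matrix obtained by pinning some of
the variables other than $x$ and~$y$, and summing out the rest of them. A relation is
\emph{affine} if it is the solution set of a linear system over $\mathrm{GF}(2)$. We call
$W$ \emph{tilted affine} if it is the indicator of an affine relation multiplied by
a positive constant and positive unary functions. Parts 2 and~3 below are variants of results of
Topkis~\cite{Topkis} and of Creignou and Hermann~\cite{CH}. We give proofs
because we must allow zeros and may not identify variables.

\begin{lemma}\label{lem:bool}
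Let $W\colon\{0,1\}^V\to\Qp$.
\begin{enumerate}
\item Let $X,Y$ partition $V$. If all minors at all $(x,y)\in X\times Y$ are
 singular, then $W$ is a function of $X$ times a function of~$Y$.
\item If every minor has non-negative determinant, $W$ is log-supermodular.
\item If no minor has exactly three non-zero entries, $\supp W$ is affine.
\item If every non-singular minor has exactly two non-zero entries, $W$ is
 tilted affine.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $W\not\equiv0$. Each hypothesis is inherited under pinning and
summing out.

(1) Normalise $W$ to a probability distribution. Any $x\in X$ and $y\in Y$ are
independent given the values of any set of other variables. Revealing the
variables of $Y$ one at a time shows that $x$ is independent of $Y$, given any
subset of $X\setminus\{x\}$. Revealing the variables of $X$ one at a time then
shows that $X$ is independent of~$Y$.

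(2) Use induction on $|V|$; the case $|V|\leq2$ is immediate. Let $s,t$ be
incomparable points of the support. If they agree in some coordinate, pin it and
use the induction hypothesis. So suppose they are complementary and, by symmetry,
that $s$ has at least two ones. We need $W(s)W(t)\leq W(\one)W(\zero)$.

Suppose first that $W(u)>0$ for some $\zero<u<s$. The points $u,t$ agree
somewhere, as do $s,u\vee t$. Hence
\[
 W(u)W(t)\leq W(u\vee t)W(\zero),\qquad W(s)W(u\vee t)\leq W(\one)W(u).
\]
The first inequality gives $W(u\vee t)>0$. Multiplying the two and cancelling gives
the result.

Suppose now that there is no such~$u$. Then $W$ also vanishes at every $u'$ with
$t<u'<\one$, because $W(s)W(u')\leq W(\one)W(s\wedge u')$ by induction. Sum out
a coordinate in which $s$ is~$1$. This leaves the values at $\zero$ and $\one$
unchanged and does not decrease the values at $s$ and~$t$. The induction
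hypothesis finishes the proof.

(3) Again use induction on $|V|$; the case $|V|\leq1$ is trivial. Let $R_0,R_1$ be the
supports after pinning a variable $y$ to $0$ and to~$1$. By induction, $R_0$, $R_1$ and
$R_0\cup R_1$ are affine. If one of $R_0,R_1$ is empty, or they are equal, we
are done. If neither contains the other, each has at most half the points of the
union. They are then complementary hyperplanes in it, so $y$ is an affine
function of the other variables and $\supp W$ is affine.

Up to symmetry, there remains the case $\emptyset\neq R_0\subsetneq R_1$. Take
$t\in R_1\setminus R_0$, a minimal set $J$ with $t_J\notin\pr_JR_0$, and
$x\in J$. Pin $J\setminus\{x\}$ according to~$t$. The resulting minor at $(x,y)$
vanishes at $(t_x,0)$ and nowhere else, which is a contradiction.

(4) By (3), the support is affine. Choose $J\subseteq V$ so that the support projects
bijectively onto $\{0,1\}^J$. The marginal on $J$ is positive, so all its minors
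are singular. By~(1), it is a product of unary functions.
\end{proof}

A \emph{box} is a product $B=\prod_vB_v$ with $B_v\subseteq D$ and
$|B_v|\in\{1,2\}$. We regard the restriction of a function to $B$ as a Boolean
function of the coordinates with $|B_v|=2$. If the function is in $\clone\F$,
then each minor of this restriction is a matrix on the corresponding pairs.

The next lemma uses the familiar method of duplicating variables to read the
sign of a determinant from boxes.

\begin{lemma}\label{lem:replica}
Let $G$ be the marginal of $W\colon D^V\to\Qp$ on two variables $x,y$, and let
$p,q$ be pairs. Suppose that, on each box $B$ with $B_x=p$ and $B_y=q$, we have
$W=W_1W_2$, where $W_1$ and $W_2$ are non-negative functions of disjoint sets of
coordinates, and those of $W_1$ include $x$ and~$y$.
\begin{enumerate}
\item If $p=q$ and each $W_1$ is log-supermodular, with $B_x$ and $B_y$ ordered
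 in the same way, then $\det G[p,p]\geq0$.
\item If each $W_1$ is tilted affine and $\det G[p,q]\neq0$, then, for one of
 these boxes, $\pr_{x,y}(B\cap\supp W)$ is a bijection between $p$ and~$q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in B$, let $\bar s$ be the opposite corner of~$B$. Let
$\chi(s)=(-1)^{i+j}$ when $(s_x,s_y)=(p_i,q_j)$. Any two assignments are
opposite corners of exactly one box, so
\[
 2\det G[p,q]=\sum_B\sum_{s\in B}W(s)W(\bar s)\chi(s).
\]
The sum for $B$ is a non-negative multiple of
$\sum_sW_1(s)W_1(\bar s)\chi(s)$, taken over the coordinates of~$W_1$.

In case~(1), $W_1(s)W_1(\bar s)$ is log-supermodular and invariant under
complementation. If it is not identically zero, then under the corresponding
distribution $(-1)^{s_x}$ and $(-1)^{s_y}$ have mean zero. The FKG
inequality~\cite{FKG} says that two decreasing functions have non-negative
covariance under a log-supermodular distribution. So every box contributes a
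non-negative amount.

In case~(2), take a box with a non-zero contribution, and let $A=\supp W_1$. The
affine set $A$ contains two complementary points, so it is closed under
complementation. The unary factors contribute a constant to
$W_1(s)W_1(\bar s)$. Hence $\sum_{s\in A}\chi(s)\neq0$, which forces $\chi$ to be
constant on~$A$. Both values of $s_x$ occur in $A$, so the projection is a
bijection.
\end{proof}

\begin{definition}
A \emph{parity relation} on $p\times q\times r$ is
$\{(p_i,q_j,r_k):i+j+k\equiv c \pmod 2\}$, for $c\in\{0,1\}$. The pair $p$ is a
\emph{parity pair} if such a relation is definable for some $q$ and~$r$.
\end{definition}

Composing relations shows that, if a bijection between $p$ and $p'$ is definable
and $p$ is a parity pair, then so is~$p'$.

\begin{lemma}\label{lem:grow}
Suppose that no definable binary relation meets any set $p\times q'$, with $q'$ a
pair, in exactly three elements. Let $R$ be definable, with
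$p\times q\subseteq\pr_{x,y}R$. Suppose that $\pr_{x,y}(R\cap B)$ is a bijection
between $p$ and $q$ for some box $B$ with $B_x=p$ and $B_y=q$. Then there are lists
and a variable $v$ such that, after the lists are imposed, $\pr_{x,y,v}R$ is a
parity relation on $p\times q\times r$ for some pair~$r$.
\end{lemma}
\begin{proof}
Start with the lists $B_v$. Keeping those of $x$ and $y$ fixed, enlarge the others one
value at a time. The projection onto $(x,y)$ grows from two elements to four, and
never has three. Consider the step at which it changes, and suppose that this step adds
$e$ to the list of~$v$. Reversing $q$ if necessary, the projection before the
step is $\{(p_0,q_0),(p_1,q_1)\}$. So $(p_0,q_1)$ and $(p_1,q_0)$ occur with
$v=e$ and with no older value of~$v$.

Let $c$ be an older value that occurs with $(p_0,q_0)$. If $e$ also occurred with
$(p_0,q_0)$, then pinning $y=q_0$ would leave exactly three elements of
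$p\times\{c,e\}$ in the projection onto $(x,v)$. So it does not. In the same way, $e$
does not occur with $(p_1,q_1)$.

Now give $v$ the list $\{c,e\}$. The projection onto $(x,y)$ has at least three
elements, and therefore four. So $c$ occurs with $(p_1,q_1)$, and we have a parity
relation.
\end{proof}

\section{Hardness results}\label{sec:hard}

We begin with the Boolean domain; compare~\cite{BBGMZ}.

\begin{lemma}\label{lem:boolhard}
Let $M$ be a non-singular $2\times2$ matrix of positive rationals. Let $U^+$ and
$U^-$ be positive rational functions on $\{0,1\}$, strictly increasing and
strictly decreasing respectively. Then $\CSP(\{M,U^+,U^-\})$ is \BIS-hard, and it is
\SAT-hard if $\det M<0$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:cdg}, the required hardness holds for $M$ together with some
finite set $\mathcal U$ of unary functions. A unary function with a zero either
makes $Z=0$ or pins its variable. Substituting for pinned variables only
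introduces constants, and rows and columns of~$M$. So we may assume that all members of
$\mathcal U$ are positive.

For a positive unary function $U$, write $h(U)=\ln(U(1)/U(0))$. Let $\alpha=h(U^+)$ and
$\beta=-h(U^-)$. Define $V_k(x)=\sum_yM(x,y)U^+(y)^k$ and
$\delta_k=h(V_{k+1})-h(V_k)$. With $z=e^{k\alpha}$, we have
\[
 e^{\delta_k}-1=\frac{(\det M)(e^\alpha-1)z}
                     {(M_{10}+M_{11}z)(M_{00}+M_{01}e^\alpha z)},
\]
so $|\delta_k|=\Theta(e^{-k\alpha})$.

Given $\eta\in(0,1)$, choose
$k=O(1+\log\eta^{-1})$ with $\Omega(\eta)\leq|\delta_k|\leq\eta$. Choose
$N=O(\eta^{-1})$ with $N|\delta_k|\geq\max(\alpha,\beta)$. The numbers
$h(V_k^{N-j}V_{k+1}^j)$, for $0\leq j\leq N$, are at most $\eta$ apart and span an
interval of length at least $\max(\alpha,\beta)$. Multiplying by $O(N)$ copies
of $U^+$ or of $U^-$ shifts this interval so that it contains $h(U)$, for any given
$U\in\mathcal U$.

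Thus, up to a known scalar, $U$ is approximated within a factor $e^{\pm\eta}$ by a
gadget that can be found in time polynomial in $\eta^{-1}$. For an instance with
$m$ constraints and error tolerance $\varepsilon$, take
$\eta=\varepsilon/(2m)$ and replace each unary constraint by its gadget. This is
an AP-reduction.
\end{proof}

\begin{definition}
A soft pair $p$ is \emph{anchored} if one of the following holds.
\begin{enumerate}
\item[(A1)] There are unary $U^+,U^-\in\clone\F$ with
 $0<U^+(p_0)<U^+(p_1)$ and $U^-(p_0)>U^-(p_1)>0$.
\item[(A2)] For some pair $q$, the matrix
 $N=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ is a matrix on
 $(p,q)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:anchorhard}
If $p$ is anchored, then $\CSP(\G)$ is \BIS-hard for some finite
$\G\subseteq\F$. If $p$ is also reversible, $\G$ can be chosen so that $\CSP(\G)$ is
\SAT-hard.
\end{lemma}
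\begin{proof}
Under (A1), give every variable the list $p$ and apply
Lemmas \ref{lem:pairs}(2) and~\ref{lem:boolhard}.

Assume (A2). Given a bipartite graph, put the list $p$ on one side, the list $q$
on the other, and $N$ on every edge. Then $Z$ is the number of independent sets, which
proves \BIS-hardness.

If $p$ is reversible, let $K$ be a positive matrix on $(p,p)$ with $\det K<0$. Put
$T=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and
$M=TKT^{\mathrm t}$. Then $M$ is positive and $\det M<0$. By
Lemma~\ref{lem:boolhard}, it suffices to give a reduction from $\CSP(\{M,U^+,U^-\})$
with $U^+=(1,2)$ and $U^-=(2,1)$.

Take an instance with $n$ variables, and let $b$ be a positive integer. Suppose that the
variable $w$ fills $d$ argument positions of $M$-constraints, and carries $i$
copies of $U^+$ and $j$ copies of~$U^-$. Replace it by two sets of variables. The
set $X_w$ consists of $d$ terminals and $i+b$ further variables, all with
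list~$p$. The set $Y_w$ consists of $j+b$ variables with list~$q$. Put $N$
between every member of $X_w$ and every member of~$Y_w$. Replace each
$M$-constraint by $K$, applied to the two terminals reserved for it.

Identify $p$ with $\{0,1\}$. Summing out $Y_w$ gives
\[
 (2^{j+b}-1)\prod_{x\in X_w}T(0,x)+\prod_{x\in X_w}T(1,x).
\]
Regard the choice between these two terms as a spin $\sigma_w\in\{0,1\}$. Summing
out the terminals turns each $K$ into $M$, acting on the spins. Summing out the
rest of $X_w$ gives $\sigma_w$ the weights $(2^{j+b}-1,\,2^{i+b})$. These agree
with $2^b(2^j,2^i)$ to within a factor $1-2^{-b}$. The new partition function,
divided by $2^{bn}$, therefore lies between $(1-2^{-b})^nZ$ and~$Z$. Taking
$b=\lceil\log_2(n/\varepsilon)\rceil+2$ gives an AP-reduction.
\end{proof}

\begin{lemma}\label{lem:anchor}
If $\F$ is unweighted, every soft pair $p$ is linked to an anchored pair.
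\end{lemma}
\begin{proof}
Every function in $\clone\F$ is a marginal of the indicator of the solution set
of a conjunction of constraints from $\F\cup\{\EQ\}$. There are two cases.

\emph{Case 1: some definable binary relation meets a set $p'\times q$ in exactly three
elements, where $p'$ is linked to~$p$.} Then there is a solution set $S$, with
variables $x,y$, such that $\pr_{x,y}S$ is a three-element subset of $p'\times q$.
Choose $S,x,y,p',q$ with $|S|$ as small as possible, subject to $p'$ being linked
to~$p$. Note that $q$ is then linked to $p$ too. Reversing pairs if necessary,
the missing element is $(p'_1,q_1)$. Let $S_{00},S_{10},S_{01}$ be the fibres of
$S$ over the other three elements.

Suppose that $|S|>3$. Then some variable $v$ is non-constant on some fibre. Every
value that $v$ takes in $S$ is its only value on at least one fibre. Otherwise,
deleting that value from the list of $v$ would shrink $S$ and leave all three
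fibres non-empty. It follows that $v$ takes exactly two values, that it takes both on one
fibre, and that it is constant on each of the other two.

If $v$ is non-constant on $S_{00}$ or on $S_{10}$, pin $y=q_0$. The projection onto
$(x,v)$ then has exactly three elements. If $v$ is non-constant on $S_{01}$, pin
$x=p'_0$ and project onto $(y,v)$, with the same result. Either way we have
discarded a fibre, contrary to the choice of~$S$. So $|S|=3$, and the marginal on
$(x,y)$ shows that $p'$ satisfies~(A2).

\emph{Case 2: there is no such relation.} Let $G[p,q]$ witness that $p$ is soft. It
has four non-zero entries. Write $G$ as the marginal on $(x,y)$ of the indicator $W$ of
a solution set.

On any box with $B_x=p$ and $B_y=q$, separate the coordinates whose pairs are linked to $p$ from the
others. By Lemma~\ref{lem:bool}(1), $W$ factorises across this partition. By
Lemma~\ref{lem:bool}(3), the first factor can be taken to be the indicator of an affine
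relation. Lemmas \ref{lem:replica}(2) and~\ref{lem:grow} now show that $p$ is a
parity pair.

Pinning the third variable of the parity relation in both ways gives a diagonal
and an antidiagonal non-singular matrix on the same two pairs. The product of one
with the transpose of the other is a non-singular antidiagonal matrix on $(p,p)$. Its
entrywise product with its own transpose is a positive multiple of
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

By Lemma~\ref{lem:pairs}(2), there is also a positive non-singular matrix on $(p,p)$. One of
its columns is a unary function that is positive and non-constant on~$p$.
Multiplying by the antidiagonal matrix exchanges its two values, up to a scalar.
So $p$ satisfies~(A1).
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\F$ be a list language that is unweighted or two-sided. If $\F$ is not
weakly log-modular, $\CSP(\G)$ is \BIS-hard for some finite $\G\subseteq\F$. If
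$\F$ is not weakly log-supermodular, $\CSP(\G)$ is \SAT-equivalent for some
finite $\G\subseteq\F$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:pairs}(3) provides a soft pair, which is reversible in the second
case. If $\F$ is two-sided, this pair satisfies~(A1). If $\F$ is unweighted, it is
linked to an anchored pair by Lemma~\ref{lem:anchor}, and linking preserves
reversibility. Now apply Lemma~\ref{lem:anchorhard}.
\end{proof}

\section{Labellings and weak log-supermodularity}\label{sec:label}

A \emph{labelling} declares each two-element subset of $D$ to be either
\emph{affine} or \emph{ordered}, and in the latter case specifies an order on it.
The two-element coordinates of a box inherit these labels.

\begin{definition}
A function \emph{fits} a labelling if, on every box, it is a log-supermodular
function of the ordered coordinates times a tilted affine function of the
affine coordinates. A function is \emph{flat} if it is constant on its support
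within every box whose two-element coordinates are all parity pairs.
\end{definition}

Both properties are preserved by products, including products in which variables
are repeated. The function $\EQ$ is flat. Every labelling is fitted by $\EQ$ and by all
unary functions. If a function fits, so does the indicator of its support.

For a binary relation $R$, write $R(a)=\{c:(a,c)\in R\}$.

\begin{definition}
A labelling is \emph{valid} for $\F$ if the following hold.
\begin{enumerate}
\item[(V1)] Every function in $\F$ fits the labelling and is flat.
\item[(V2)] Every parity pair is labelled affine. If $p$ is labelled affine and $q$
 is any pair, no definable binary relation meets $p\times q$ in exactly three elements.
\item[(V3)] If $p$ is a parity pair, $R$ is a definable binary relation, and
 $R(p_0)$ and $R(p_1)$ are non-empty, then these two sets are equal or are
 distinct singletons.
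\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:valid}
A weakly log-supermodular list language $\F$ has a valid labelling that is fitted by every
function in $\clone\F$. If $\F$ is weakly log-modular, all the labels can be taken
to be affine.
\end{lemma}
\begin{proof}
Label a pair affine if it is not soft. No soft pair is reversible, so each class
of linked soft pairs consists of two $\sim$-classes, each the reverse of the
other. Choose one of the two, and put $a<b$ whenever $(a,b)$ belongs to it. By
Lemma~\ref{lem:pairs}(3), all labels are affine if $\F$ is weakly log-modular.

Let $W\in\clone\F$, and restrict it to a box on which it is not identically zero.
An ordered pair is never linked to an affine one. So $W$ factorises by
Lemma~\ref{lem:bool}(1), and the two factors are scalar multiples of marginals
of the restriction. By the choice of orders, every minor of the ordered factor has non-negative
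determinant. Every non-singular minor of the other factor has exactly two
non-zero entries. Parts 2 and~4 of Lemma~\ref{lem:bool} show that $W$ fits.

Let $H\in\clone\F$ have as its support a parity relation on $p\times q\times r$.
Pinning the third variable gives $p\sim q$ and $p\sim\bar q$. So $p$ and $q$ are
reversible, and hence not soft. This gives (V2), whose second sentence follows
directly from the definition of softness.

We claim that
\begin{equation}\label{eq:unbiased}
 U(p_0)=U(p_1)\quad\text{for every unary $U\in\clone\F$ that is positive on the
 parity pair $p$.}
\end{equation}
Indeed, $\sum_xH(x,y,z)$ and $\sum_xU(x)H(x,y,z)$ give positive matrices on
$(q,r)$. Both are singular, since $q$ is not soft. The second is obtained from the
first by multiplying the diagonal entries by one of $U(p_0),U(p_1)$, and the other two entries
by the other. So $U(p_0)^2=U(p_1)^2$.

To prove flatness, restrict $W$ to a box of parity pairs. Its support there is
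affine. If it is non-empty, choose a set $J$ of coordinates onto whose Boolean cube it projects
bijectively. Pin all but one member of $J$, and sum out the variables outside~$J$.
By~\eqref{eq:unbiased}, the resulting unary function is constant. So $W$ is constant
on its support, and (V1) holds.

For (V3), let $R=\supp G$ with $G\in\clone\F$. If $R(p_0)$ and $R(p_1)$ meet but
differ, then (V2) is violated. Suppose they are disjoint. For non-empty
$L_0\subseteq R(p_0)$ and $L_1\subseteq R(p_1)$, apply \eqref{eq:unbiased} to
$\sum_{c\in L_0\cup L_1}G(x,c)$. This gives
$\sum_{c\in L_0}G(p_0,c)=\sum_{c\in L_1}G(p_1,c)$ for all such $L_0$ and $L_1$,
which is possible only if both $R(p_0)$ and $R(p_1)$ are singletons.
\end{proof}

A non-empty relation $R$ on variables $V$ \emph{splits across} $C\subseteq V$ if
$R=\pr_CR\times\pr_{V\setminus C}R$. Let $T(R)$ be the set of variables whose
projections are parity pairs. The next lemma is the main structural step.

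\begin{lemma}\label{lem:split}
If $\F$ has a valid labelling, every non-empty definable relation $R$ splits
across $T(R)$.
\end{lemma}
\begin{proof}
Use induction on $|V|$. Write $T=T(R)$ and $Q=V\setminus T$, and assume that both are
non-empty. If $|V|=2$, then (V3) shows that $R$ is a product or a bijection. A
bijection would put both variables in $T$, so $R$ is a product. Now let
$|V|\geq3$.

\emph{Case 1: $|T|\geq2$.} Take $y\in T$. By induction, the projection onto
$\{y\}\cup Q$ splits across $\{y\}$. So pinning $y$ to either of its values
leaves $\pr_QR$ unchanged. After the pinning, each variable of $T\setminus\{y\}$
either keeps its parity pair or becomes constant. Drop $y$ and apply the induction hypothesis.
The pinned relation is the product of a relation on $T\setminus\{y\}$ with
$\pr_QR$. Since this holds for both values of~$y$, $R$ splits across~$T$.

\emph{Case 2: $T=\{y\}$.} Let $p$ be the projection onto~$y$, and suppose that $R$ does not
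split. Reversing $p$ if necessary, there is $t\in D^Q$ with $(p_0,t)\in R$ and
$(p_1,t)\notin R$.

Fix $z\in Q$. By induction, the projection that omits $z$ splits across~$\{y\}$.
So $(p_1,t^z)\in R$ for some $t^z$ that differs from $t$ only at $z$, where it
takes a value~$t'_z$. Pin $Q\setminus\{z\}$ according to~$t$. By (V3), what
remains is a bijection between $p$ and $q_z=\{t_z,t'_z\}$. Thus $q_z$ is a parity
pair.

Let $R_z$ be $R$ with the list $q_z$ imposed on~$z$. Then $y,z\in T(R_z)$, so
Case~1 shows that $R_z$ splits across $T(R_z)$. Let $u\in Q\setminus\{z\}$. Both $(p_0,t)$
and $(p_1,t^u)$ lie in~$R_z$. If $u\notin T(R_z)$, we could take the
$T(R_z)$-part of the second tuple and the rest of the first, and obtain
$(p_1,t)\in R$. So $u\in T(R_z)$, and the projection of $R_z$ onto $u$ is~$q_u$. We
have shown that, in each tuple of $R$, either every $z\in Q$ takes its value in $q_z$
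or none does.

Fix $u\in Q$. Since $u\notin T$, it takes some value $e\notin q_u$. By induction,
$\pr_{y,u}R$ is a product, so $e$ occurs with both $p_0$ and~$p_1$. Now delete
$t'_z$ from the list of every $z\in Q$. All tuples with $u=e$ survive. The only
surviving tuple with $u=t_u$ is $(p_0,t)$. So the projection onto $(y,u)$ meets
$p\times\{t_u,e\}$ in exactly three elements, contradicting~(V2).
\end{proof}

\section{Removing parity constraints}\label{sec:remove}

In this section and the next, $\F$ is weakly log-supermodular and carries the
labelling of Lemma~\ref{lem:valid}. We fix a finite $\G\subseteq\F$ that contains
all lists. The labelling and the set of parity pairs are finite objects, so they
can be built into our algorithms.

Recall that a \emph{polymorphism} of a set of relations is an operation on $D$
that preserves each of them when applied coordinatewise.

\begin{theorem}[Bulatov~\cite{BulCons}]\label{thm:bul}
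Let $\Gamma$ be a finite set of relations containing all unary relations.
Suppose that, for each two-element $B\subseteq D$, some polymorphism of $\Gamma$
restricts on $B$ to a semilattice, majority or minority operation. Then
satisfiability of $\Gamma$-instances can be decided in polynomial time.
\end{theorem}

\begin{lemma}\label{lem:decide}
It can be decided in polynomial time whether an instance of $\CSP(\G)$ has
$Z>0$.
\end{lemma}
\begin{proof}
Let $\Gamma$ consist of the supports of the functions in~$\G$. The $k$-ary
polymorphisms of $\Gamma$ are the solutions of a $\Gamma$-instance with variable
set~$D^k$. So, for a two-element set $B$, their restrictions to $B^k$ form a definable
relation. This relation lies in the box $B^{B^k}$, because polymorphisms preserve the
list~$B$. It contains the tables of the $k$ coordinate projections.

If $B$ is ordered, the relation is closed under $\wedge$. For $k=2$ it therefore
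contains the semilattice operation $x\wedge y$. If $B$ is affine, the relation is
affine. For $k=3$ it therefore contains the minority operation $x+y+z$. Now apply
Theorem~\ref{thm:bul}.
\end{proof}

Consider an instance $W$ of $\CSP(\G)$ on $n$ variables, with non-empty support~$S$.
Let $D_v=\pr_vS$. For a variable $x$ and a parity pair $p\subseteq D_x$, put
\[
 S^{x,p}=\{s\in S:s_x\in p\}.
\]
The sets across which a relation splits are closed under intersection and
complementation, so the minimal non-empty ones partition the variables. Let $C$ be
the part containing $x$ for the relation $S^{x,p}$. By Lemma~\ref{lem:split},
$C\subseteq T(S^{x,p})$. So each $v\in C$ projects onto a parity pair $q_v$, and
$A=\pr_CS^{x,p}$ is affine.

We call $(C,(q_v)_{v\in C},A)$ the \emph{cell} of $(x,p)$. It is \emph{large} if
$|A|\geq4$; otherwise $|A|=2$. It is \emph{on} in $s\in S$ if $s_x\in p$.

\begin{lemma}\label{lem:cells}
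Let $(C,(q_v),A)$ be the cell of $(x,p)$.
\begin{enumerate}
\item For every $v\in C$, we have $S^{v,q_v}=S^{x,p}$. In particular, $(v,q_v)$ has the
 same cell.
\item If the cell is large, no other parity pair in $D_x$ meets~$p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the definition of $q_v$, the relation $S^{x,p}$ is obtained from $S^{v,q_v}$ by
imposing the list $p$ on~$x$. Let $T'=T(S^{v,q_v})$, which contains~$v$. The relation
$S^{v,q_v}$ splits across $T'$, and hence so does $S^{x,p}$. Since $x$ and $v$ lie
in the same part $C$, we have $x\in T'$. So $x$ takes only the two values of $p$ in
$S^{v,q_v}$.

(2) Let $p=\{a,b\}$, and suppose that $\{b,c\}\subseteq D_x$ is another parity pair.
Half the tuples of $A$ have $x=b$. So some $v\in C$ takes both values of $q_v$ when
$x=b$. By~(1), $v$ takes neither of them when $x=c$. This contradicts (V3) for the
relation $\pr_{x,v}S$.
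\end{proof}

Call a definable relation \emph{tame} if its intersection with each box is closed
under the coordinatewise majority operation. Conjunctions of tame relations are
tame, and so are lists and equality. Parity relations are not tame.

\begin{lemma}\label{lem:collapse}
Given $W$ with $S\neq\emptyset$, we can compute in polynomial time lists $L_v\subseteq D_v$ and
integers $0\leq k_{v,a}\leq n$ with the following properties. If
$S'=S\cap\prod_vL_v$, then every projection of $S'$ is tame and
\begin{equation}\label{eq:collapse}
 Z=\sum_{s\in S'}W(s)\prod_v2^{k_{v,s_v}}.
\end{equation}
\end{lemma}
\begin{proof}
We first find the cells. Lemma~\ref{lem:decide} lets us compute $D_v$ and
$T=T(S^{x,p})$, and extend any feasible partial assignment to a solution. Fix one
point of the affine relation $\pr_TS^{x,p}$. For each coordinate in turn, look for
a point that first differs from the fixed point in that coordinate. The
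differences found form a basis of the associated linear space. Put this basis in
reduced echelon form, and join two coordinates if some basis vector is non-zero in both.
Then $C$ is the connected component of~$x$, and we can read off~$A$.

For each large cell, choose $\alpha\in A$ and one variable $x\in C$. For every
$v\in C$, delete from $D_v$ the element of $q_v$ other than~$\alpha_v$. Set
$k_{x,\alpha_x}=\log_2|A|$. Let $L_v$ be what remains of $D_v$, and let all the other
exponents be zero. By Lemma~\ref{lem:cells}, each value of each variable belongs to
at most one large cell, so these choices do not conflict.

Let $s\in S$. The large cells that are on in $s$ have disjoint sets of variables.
For any one of them, replace $s_C$ by any member of~$A$. The result lies in $S$,
because $S^{x,p}$ splits across~$C$. It has the same weight, because $W$ is flat.
By Lemma~\ref{lem:cells}, it has the same large cells on. These replacements
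therefore partition $S$ into classes of constant weight. The size of a class is
the product of the numbers $|A|$ over the large cells that are on in it, and each class has
exactly one member in~$S'$. This proves~\eqref{eq:collapse}.

Finally, let $R$ be a projection of $S'$ and let $B$ be a box. Since $R$ is definable, $R\cap B$ is the
product of a sublattice and an affine relation~$A'$. Sublattices are closed under
majority. Suppose that $A'$ is not.

Discard the constant coordinates of $A'$, and keep one
coordinate from each class of coordinates that determine one another. The
remaining coordinates cannot vary freely, since $A'$ would then be closed under
majority. A minimal dependent set of them has size at least three, and satisfies a
single linear equation involving all its members. Pinning all but three members
gives a parity relation, on variables $x,y,z$ say, with pair $p$ at~$x$.

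Thus $p$ is a parity pair with $p\subseteq L_x$. So the cell $(C,(q_v),A)$ of $(x,p)$ is
not large, and $|A|=2$. The parity relation is obtained from $S^{x,p}$ by imposing lists
and projecting. It therefore splits across $C\cap\{x,y,z\}$, and its projection onto
this set has at most two elements. But a parity relation has four elements, and splits
across no non-empty proper subset of its variables. This contradiction shows that $R$ is tame.
\end{proof}

\section{Tractability, \LSM-easiness and \BIS-easiness}\label{sec:easy}

Let $\F^*$ consist of all unary functions, the indicators $1_R$ of all tame
relations~$R$, and all functions $F\cdot1_R$ where $F\in\F$ and
$R\subseteq\supp F$ is tame. Definability and tameness continue to refer to~$\F$.
The language $\F^*$ is conservative.

\begin{lemma}\label{lem:star}
$\F^*$ is weakly log-supermodular. If $\F$ is weakly log-modular, then so
is~$\F^*$.
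\end{lemma}
\begin{proof}
Every member of $\F^*$ fits the labelling and has tame support. Let $G\in\clone{\F^*}$ be
binary. It is the marginal on $(x,y)$ of a product $W$ over $\F^*\cup\{\EQ\}$. This
product also fits, and its support $R$ is tame. Let $p$ be a pair.

If $p$ is ordered, then $\det G[p,p]\geq0$ by Lemma~\ref{lem:replica}(1).

If $p$ is affine, we claim that $G[p,p]$ is singular or has exactly two non-zero
entries. Suppose not. By (V2), it has four non-zero entries. By Lemmas
\ref{lem:replica}(2) and~\ref{lem:grow}, we can impose lists on $R$ to obtain a
relation $R'$ whose projection onto some $(x,y,v)$ is a parity relation. Thus
$x,y,v\in T(R')$.

By Lemma~\ref{lem:split}, $R'$ splits across $T(R')$. Fix a tuple
on the other variables. This exhibits $\pr_{T(R')}R'$ as the intersection of $R$
with a box, so it is closed under majority. Its projection onto $(x,y,v)$ is then
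closed under majority too, which is a contradiction.

These two facts give weak log-supermodularity. If $\F$ is weakly log-modular, all
pairs are affine, and the second fact gives weak log-modularity.
\end{proof}

\begin{theorem}\label{thm:easy}
Let $\F$ be a weakly log-supermodular list language and let $\G\subseteq\F$ be
finite. Then $\CSP(\G)$ is \LSM-easy. It is \BIS-easy if each function in $\G$ is
$\{0,1\}$-valued or has arity at most two. It is in \FP{} if $\F$ is weakly
log-modular.
\end{theorem}
\begin{proof}
We may add all lists to~$\G$. Given an instance, output $0$ if $S=\emptyset$.
Otherwise apply Lemma~\ref{lem:collapse}.

For each constraint $F(v_1,\dots,v_r)$,
use Lemma~\ref{lem:decide} to compute
$R=\{(s_{v_1},\dots,s_{v_r}):s\in S'\}$. This is a projection of $S'$, possibly with
repeated coordinates, so it is tame. Replace $F$ by $F\cdot1_R$, and impose the
lists~$L_v$. For each $v$ and $a$, apply to $v$ exactly $k_{v,a}$ copies of the unary
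function that is $2$ at $a$ and $1$ elsewhere.

By~\eqref{eq:collapse}, the new instance has the same partition function as the old one. Its
functions come from a finite subset of $\F^*$ that does not depend on the instance.
Lemma~\ref{lem:star} and Theorem~\ref{thm:cdg} now give \LSM-easiness, and give
membership in \FP{} when $\F$ is weakly log-modular.

For \BIS-easiness, we use the argument of Baker and Pixley~\cite{BP} to show that each
$R$ of arity at least three is the conjunction of its binary projections. Suppose that
$t\notin R$ satisfies all of them. Let $J$ be a minimal set of coordinates with
$t_J\notin\pr_JR$, so that $|J|\geq3$. For each $j\in J$, some tuple of $\pr_JR$ differs
from $t_J$ only at~$j$. These tuples lie in a box, and the majority of any three of
them is~$t_J$. This contradicts the tameness of $\pr_JR$.

If $F$ is $\{0,1\}$-valued then $F\cdot1_R=1_R$, and we can replace it by the indicators of the
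binary projections of~$R$, which are tame. Under the stated hypothesis, all the remaining
functions have arity at most two. The functions of arity at most two in $\F^*$ form
a conservative, weakly log-supermodular language. So parts 1 and~3 of
Theorem~\ref{thm:cdg} give \BIS-easiness.
\end{proof}

Theorems \ref{thm:hard} and~\ref{thm:easy} together prove Theorem~\ref{thm:main}.
Corollary~\ref{cor:tri} is the special case in which $\F$ is finite and unweighted.

\section{Algorithmic aspects}\label{sec:alg}

The criteria in Theorem~\ref{thm:main} quantify over the infinite set $\clone\F$.
We finish by showing that valid labellings are finite certificates for them.

\begin{lemma}\label{lem:cert}
A list language is weakly log-supermodular if and only if it has a valid labelling.
It is weakly log-modular if and only if the labelling with all labels affine is
valid.
\end{lemma}
\begin{proof}
The forward implications are Lemma~\ref{lem:valid}. For the converses, fix a valid
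labelling. Let $G$ be the marginal on $(x,y)$ of a product $W$ over $\F\cup\{\EQ\}$.
By (V1), $W$ fits and is flat. If $p$ is ordered, then $\det G[p,p]\geq0$ by
Lemma~\ref{lem:replica}(1). It remains to show that, if $p$ is affine, $G[p,p]$ is
singular or has exactly two non-zero entries.

Suppose not. By (V2), all four entries are non-zero. By Lemmas \ref{lem:replica}(2)
and~\ref{lem:grow}, $p$ is a parity pair. Impose the list $p$ on $x$ and~$y$. By
Lemma~\ref{lem:split}, the support of $W$ becomes $A\times R$, where $A$ is a relation on
parity pairs and its variables include $x$ and~$y$. Since $W$ fits and parity pairs are labelled
affine, $A$ is affine. Since $W$ is flat, $W(\cdot,t)$ is constant on $A$ for each $t\in R$.

The projection of $A$ onto $(x,y)$ is all of $p\times p$, and its four fibres have
equal size. So all four entries of $G[p,p]$ are equal, and the matrix is singular. This is a
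contradiction.
\end{proof}

\begin{theorem}
There is an algorithm that, given a finite list language $\F$, decides whether $\F$
is weakly log-modular and whether it is weakly log-supermodular. In particular,
the trichotomy of Corollary~\ref{cor:tri} is decidable.
\end{theorem}
\begin{proof}
A non-empty relation $R$ is definable if and only if it is preserved by every
$|R|$-ary polymorphism of the supports of the functions in~$\F$
\cite{BKKR,Geiger}. So we can list the definable relations of arity at most three,
and hence the parity pairs. For each of the finitely many labellings, (V2) and (V3)
can then be checked directly. Condition (V1) is a finite check on the tables of the
functions in~$\F$. Now apply Lemma~\ref{lem:cert}.
\end{proof}

\end{document}
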